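\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\X}{\mathbf X}

\title{Large deviations for the degree structure in preferential attachment schemes with an arbitrary selection function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the sample path of the degree distribution of a preferential attachment scheme satisfies a large deviation principle for every positive selection function $f$. No growth, monotonicity or regularity is assumed, and the weights may depend on time provided they are asymptotic to $f$ at large degrees. The rate function is an entropy, optimized over a time change, plus a condensation cost determined by the exponential moments of one pure birth process. We evaluate it in several cases and give a necessary and sufficient condition on $f$ for condensation to have finite cost.

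For linear weights, we recover the theorem of Choi and Sethuraman and remove its nondegeneracy assumption. We also show that the principle can fail if the selection function is changed at a single time.
\end{abstract}

\section{Introduction and results}

A preferential attachment process grows a network one vertex at a time. Each newcomer chooses its neighbor with probability proportional to a selection function of the current degrees. Since Barab\'asi and Albert \cite{BA} used the linear rule to explain power laws, a central question has been how the degree structure depends on this function. The following case is the one to keep in mind.

\begin{example}\label{ex:tree}
Let $f:\N_0\to(0,\infty)$, where $\N_0=\{0,1,\dots\}$. Start from a root. At each step, attach a new vertex to an old one, a vertex with $k$ children being chosen with probability proportional to $f(k)$.

For $f(k)=(k+1)^r$ there are three regimes \cite{KR}. The limiting degree distribution is a stretched exponential if $0<r<1$ and a power law if $r=1$ \cite{RTV,CSV}. If $r>1$, one vertex receives almost all edges \cite{OS,SV}. A general $f$ need not resemble any of these, since $f(k)/k$ may oscillate between $0$ and $\infty$. Irregular functions are known to produce limit trees and hubs unlike those of the power case \cite{GI,Iy}.
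\end{example}

\emph{Earlier work on large deviations.} Bryc, Minda and Sethuraman \cite{BMS} treated the number of leaves in linear models. Dereich and M\"orters \cite{DM} treated the degree of one vertex in a sublinear model with independent edges. The closest work is that of Choi and Sethuraman \cite{CS}. They proved a sample path large deviation principle (LDP) for the whole degree distribution of an urn scheme with weights $k+\beta(t)$, under a nondegeneracy condition. Their rate function charges a finite price for \emph{condensation}, in which a positive fraction of the edges goes to vertices of diverging degree. Affine models with vertex types are considered in \cite{DMN}.

For linear weights the total weight is deterministic. In general it is random, and it is not a continuous function of the scaled degree counts, because a vanishing fraction of the vertices may carry most of it. When $f$ is irregular, the behavior of these vertices depends on the scale of their degrees, and one might expect the LDP to hold only along subsequences.

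Our main result, Theorem \ref{thm:main}, is that the LDP holds for every $f$. The reason is that a condensate can always be carried, at no greater cost, by many independent vertices of large but fixed degree. Theorem \ref{thm:lin} settles the degenerate linear cases with $\beta=0$ or $p=1$, left open in \cite[Remark 1.3]{CS}. Theorem \ref{thm:fail} shows that arbitrary dependence on time cannot be allowed.

The proof uses the continuous-time embedding of Athreya and Karlin \cite{AK}, applied to these trees in \cite{RTV,OS}. The condensation cost is the support function of the domain of a Laplace transform. Terms of this kind appear in the extension of Sanov's theorem by L\'eonard and Najim \cite{LN}.

\subsection{Model}

We use the urn scheme of \cite{CS}, with general weights. Let $p:[0,1]\to[0,1]$ and $w:\N_0\times[0,1]\to(0,\infty)$. The $n$th scheme starts from a finite nonempty collection $U^n(0)$ of urns. The \emph{size} $b_x$ of an urn $x$ is the number of balls in it. For $0\le j<n$, step $j+1$ forms $U^n(j+1)$ by adding one urn and one ball.
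\begin{itemize}
\item With probability $p(j/n)$, the ball goes into the added urn. We call such a step \emph{direct}.
\item Otherwise, it goes into $x\in U^n(j)$ with probability $w(b_x,j/n)/S^n(j)$, where $S^n(j)=\sum_{x\in U^n(j)}w(b_x,j/n)$.
\end{itemize}
Example \ref{ex:tree} has $p\equiv0$, $w(k,t)=f(k)$ and one empty initial urn.

Let $X^n_k(j/n)$ be $1/n$ times the number of urns of size $k$ in $U^n(j)$, interpolated linearly. We regard $\X^n=\langle X^n_k:k\ge0\rangle$ as an element of $\prod_{k\ge0}C([0,1];\R)$, with the product topology. Put $c^n_k=X^n_k(0)$. Our assumption on the dynamics is the following.

\medskip
\noindent(SEL) The functions $p$ and $w(k,\cdot)$ are continuous at almost every point. Each $w(k,\cdot)$ is bounded and bounded away from $0$. For some $f:\N_0\to(0,\infty)$,
\[
\lim_{k\to\infty}\ \sup_{0\le t\le1}|w(k,t)/f(k)-1|=0 .
\]

For time-independent weights, (SEL) places no restriction on $w$. To state the initial condition, let
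\[
\kappa(k)=1+k+\max_{i\le k+1}f(i)+\sum_{i\le k}\log^+\frac{i+1}{f(i)} .
\]

\noindent(INIT) $c^n_k\to c_k$ for each $k$, and $\lim_{K\to\infty}\limsup_n\sum_{k>K}\kappa(k)c^n_k=0$.

\medskip
The second part is automatic if the initial sizes are bounded, in particular for a fixed initial configuration. Condition (INIT) implies
\begin{equation}\label{eq:init}
\sum_k\kappa(k)c_k<\infty,\qquad \sum_k\kappa(k)|c^n_k-c_k|\to0,\qquad \max_{x\in U^n(0)}\kappa(b_x)=o(n).
\end{equation}
Write $c=\sum c_k$ and $\tilde c=\sum kc_k$. If $f(k)$ is of order $k+1$, then so is $\kappa(k)$. In that case (INIT) is exactly the condition (LIM) of \cite{CS}, namely that $c^n_k\to c_k$ and $\sum kc^n_k\to\tilde c<\infty$.

\subsection{Results}

A sequence satisfies the LDP with rate $n$ and good rate function $I$ if $I$ has compact level sets and, for every Borel set $B$, all limit points of $n^{-1}\log\PP(\,\cdot\in B)$ lie between $-\inf_{B^\circ}I$ and $-\inf_{\bar B}I$. We use the convention $0\log(0/y)=0$ and write
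\[
\ell(x,y)=x\log(x/y)-x+y,\qquad x,y\ge0,
\]
so that $\ell(x,0)=\infty$ for $x>0$.

Let $\Gamma$ consist of the paths $\xi$ with nonnegative Lipschitz coordinates such that $\xi_k(0)=c_k$ and, almost everywhere,
\[
v_k:=1-\sum_{i\le k}\dot\xi_i\ge0\quad(k\ge0),\qquad v_\infty:=1-\sum_{k\ge0}v_k\ge0 .
\]
Here $v_k$ is the rate at which balls enter urns of size $k$. The mass of the condensate is $m(t)=\int_0^tv_\infty\,ds$. We call $\xi$ \emph{condensed} if $m(1)>0$.

Under $P_{s,k}$, let $N$ be the pure birth process started at time $s$ from $k$, which jumps from $i$ to $i+1$ at rate $f(i)$. We set $N=\infty$ from its explosion time on. Given $T\ge0$, $\eta>0$ and a bounded continuous $g:\R\to\R$, put
\[
G_\eta=\sup\Big\{\exp\int_{(s,u]}g\,dN:\ u\ge s,\ |u-T|\le\eta,\ N(u)<\infty\Big\},\qquad\sup\emptyset=0 .
\]
Call $g$ \emph{$T$-admissible} if $E_{-\eta,0}\,G_\eta<\infty$ for some $\eta>0$. The \emph{condensation cost} of a finite measure $\mu$ on $[0,T]$ is
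\begin{equation}\label{eq:C}
\C_T(\mu)=\sup\Big\{\int g\,d\mu:\ g\text{ is $T$-admissible}\Big\}\in[0,\infty].
\end{equation}

Let $\xi\in\Gamma$, and let $a$ be measurable with $0\le a\le v_0$. A \emph{clock} is a Lipschitz function $\theta$ on $[0,1]$ with $\theta(0)=0$ and $0\le\dot\theta\le L(1-a)$ a.e., for some $L<\infty$. Let $\mu$ be the image of $v_\infty(t)\,dt$ under $\theta$, and define
\begin{align}
J(\xi,a,\theta)={}&\int_0^1\big[\ell(a,p)+\ell(1-a,1-p)\big]dt\notag\\
&+\int_0^1\Big[\ell\big(v_0-a,w(0,t)\xi_0\dot\theta\big)+\sum_{k\ge1}\ell\big(v_k,w(k,t)\xi_k\dot\theta\big)\Big]dt+\C_{\theta(1)}(\mu).\label{eq:J}
\end{align}
Set $I(\xi)=\inf_{a,\theta}J(\xi,a,\theta)$ for $\xi\in\Gamma$, and $I(\xi)=\infty$ otherwise.

\begin{theorem}[LDP for an arbitrary selection function]\label{thm:main}
Under \textup{(SEL)} and \textup{(INIT)}, the sequence $\X^n$ satisfies the LDP with rate $n$ and good rate function $I$.
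\end{theorem}

\begin{remark}
The function $a$ is the density of direct steps, and $\theta(t)$ is the time at which the continuous-time embedding makes step $nt$. The clock may be flat on an interval. It then describes a burst, in which order $n$ balls are placed in vanishing time, and $\mu$ may have an atom. The finite-dimensional LDPs for the counts of sizes $0,\dots,d$ and of sizes above $d$ follow by contraction.
\end{remark}

The clock can often be eliminated. Let
\[
\gamma_f=\liminf_{k\to\infty}\frac1k\sum_{i<k}\log\Big(1+\frac k{f(i)}\Big).
\]
Note that $\gamma_f=\infty$ whenever $f(k)=o(k)$. Given $\alpha\in[0,\infty]$, let $\sigma=\sum_kw(k,t)\xi_k+\alpha m$ and
\[
q_0=p+(1-p)\frac{w(0,t)\xi_0}\sigma,\qquad q_k=(1-p)\frac{w(k,t)\xi_k}\sigma\quad(1\le k<\infty),\qquad q_\infty=(1-p)\frac{\alpha m}\sigma,
\]
with $\infty\cdot0=0$ and $\infty/\infty=1$.

\begin{corollary}[Explicit rate functions]\label{cor:explicit}
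Assume \textup{(SEL)} and \textup{(INIT)}.
\begin{enumerate}
\item[(a)] Suppose that $\gamma_f=\infty$, in which case put $\alpha=0$, or that $f(k)/k\to\alpha\in(0,\infty]$. Then, for $\xi\in\Gamma$,
\begin{equation}\label{eq:local}
I(\xi)=\int_0^1\sum_{0\le k\le\infty}v_k\log\frac{v_k}{q_k}\,dt .
\end{equation}
\item[(b)] In Example \ref{ex:tree}, some condensed path has finite cost if and only if $\gamma_f<\infty$.
\end{enumerate}
\end{corollary}

On $\Gamma$ one has $\sum\xi_k=t+c$ and $\sum k\xi_k+m=t+\tilde c$. So for $w(k,t)=k+\beta(t)$ we get $\sigma=(1+\beta)t+\tilde c+c\beta$. The integrand in \eqref{eq:local} is then the increasing limit, as $d\to\infty$, of the relative entropies obtained by lumping together all $k>d$. This is the rate function $I^\infty$ of \cite[Theorem 1.4]{CS}.

Irregular functions give condensation costs of a different form.

\begin{example}\label{ex:primes}
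Let $\mathcal T\subset\N_0$ be infinite, with $|\mathcal T\cap[0,k)|\,k^{-1}\log k\to\gamma\in[0,\infty)$. Let $f(k)=1$ on $\mathcal T$ and $f(k)=(k+1)^2$ elsewhere. We show in Section \ref{sec:explicit} that $\C_T(\mu)=\gamma\,\mu([0,T])$. For $p\equiv0$ and $w=f$, this gives
\[
I(\xi)=\int_0^1\Big[\sum_{0\le k<\infty}v_k\log\frac{v_k\sum_if(i)\xi_i}{(1-v_\infty)f(k)\xi_k}+\gamma v_\infty\Big]dt .
\]
Each condensed ball costs $\gamma$, whatever the mass of the condensate. If $\mathcal T$ is the set of primes, then $\gamma=1$. Thus changing $(k+1)^2$ on a set of density zero changes the rate function, and every value of $\gamma$ can occur.
\end{example}

The condition (ND) of \cite{CS} requires $\sup p<1$ and $\inf\beta>0$. Corollary \ref{cor:explicit} removes the first requirement. The next theorem removes the second. In particular it covers $\beta\equiv0$, the linear urn model of Chung, Handjani and Jungreis \cite{CHJ}.

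\begin{theorem}[Linear schemes without nondegeneracy]\label{thm:lin}
Let $w(k,t)=k+\beta(t)$, where $p:[0,1]\to[0,1]$ and $\beta:[0,1]\to[0,\infty)$ are bounded and continuous almost everywhere. Assume \textup{(LIM)}, and that $U^n(0)$ contains a ball, so that the total weight is positive. Then $\X^n$ satisfies the LDP with rate $n$ and the good rate function given on $\Gamma$ by \eqref{eq:local} with $\alpha=1$, and infinite off $\Gamma$.
\end{theorem}

Finally, the last condition in (SEL) cannot be dropped.

\begin{theorem}[Failure of the LDP]\label{thm:fail}
Let $p\equiv0$, and start from one empty urn. For $t<0.99$, let $w(k,t)=e^{k^2}$. For $t\ge0.99$, let $w(k,t)=k+1$ if $4^i\le k<2\cdot4^i$ for some $i\ge0$, and $w(k,t)=1$ otherwise. Then $\X^n$ satisfies no LDP with rate $n$.
\end{theorem}

\begin{remark}
We do not determine exactly which dependence on time preserves the LDP. For example, we leave open the case where $w(k,t)/f(k)$ is only bounded above and below. For general $f$, the cost \eqref{eq:C} remains a variational formula.
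\end{remark}

Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section \ref{sec:explicit} evaluates the rate function. Sections \ref{sec:lin} and \ref{sec:fail} prove Theorems \ref{thm:lin} and \ref{thm:fail}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\chi_j$ be the indicator that step $j$ is direct, and put $A^n(j/n)=n^{-1}\sum_{i\le j}\chi_i$. Let $nF^n_k(j/n)$ count the nondirect steps $i\le j$ at which the chosen urn had size $k$. After linear interpolation, $Y^n=(A^n,F^n_0,F^n_1,\dots)$ belongs to
\[
\Y=\Big\{(A,F):\ A,F_k\text{ nondecreasing, Lipschitz, zero at }0,\ \dot A+\textstyle\sum_k\dot F_k\le1\text{ a.e.}\Big\},
\]
which is compact in the product topology. To $y=(A,F)\in\Y$ associate $a=\dot A$ and
\[
\xi_0=c_0+t-A-F_0,\qquad\xi_1=c_1+A+F_0-F_1,\qquad\xi_k=c_k+F_{k-1}-F_k\quad(k\ge2).
\]
Then $\dot F_0=v_0-a$, and $\dot F_k=v_k$ for $k\ge1$. Write $J(y,\theta)=J(\xi,a,\theta)$, with $J(y,\theta)=\infty$ if some $\xi_k$ takes a negative value.

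\begin{prop}\label{prop:joint}
The sequence $Y^n$ satisfies the LDP on $\Y$ with good rate function $\hat I(y)=\inf_\theta J(y,\theta)$.
\end{prop}

The map $y\mapsto\xi$ is continuous, and it sends $Y^n$ to $\langle X^n_k+c_k-c^n_k\rangle$. So Theorem \ref{thm:main} follows by the contraction principle. Since $\Y$ is compact, by \cite[Theorem 4.1.11]{DZ} the proposition follows once we show, for every $y$, that
\begin{equation}\label{eq:goal}
\inf_O\limsup_n\frac1n\log\PP(Y^n\in O)\le-\hat I(y)\le\inf_O\liminf_n\frac1n\log\PP(Y^n\in O),
\end{equation}
where $O$ runs over the neighborhoods of $y$. This criterion also gives lower semicontinuity of $\hat I$.

We will use the elementary inequalities
\begin{equation}\label{eq:ell}
y\le2\ell(x,y)+2x,\qquad x|\log(x/y)|\le\ell(x,y)+x+y,\qquad \ell(x,y+z)\le\ell(x,y)+z .
\end{equation}

\emph{A reduction.} Replace $w(k,t)$ by $f(k)$ for $k>d$. This changes each weight by a factor within $e^{\pm\eps_d}$, where $\eps_d\to0$. So it changes the probability of each sequence of choices by a factor within $e^{\pm2n\eps_d}$. Also $\ell(x,e^sy)\le\ell(x,y)+|s|x+(e^{|s|}-1)y$. By \eqref{eq:ell}, each of the two functionals $J$ is therefore at most $1+C\eps_d$ times the other, plus $C\eps_d$. It thus suffices to prove \eqref{eq:goal} when
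\begin{equation}\label{eq:tail}
w(k,\cdot)\equiv f(k)\quad\text{for all }k>d,\text{ for some }d\ge1 .
\end{equation}

\emph{The embedding.} Let direct steps take no time. If step $j+1$ is not direct, let each urn $x$ ring at rate $w(b_x,j/n)$, and give the ball to the first urn that rings. Let $\tau_j$ be the time of step $j$, with $\tau_0=0$. Let $\theta^n$ be the linear interpolation of $\theta^n(j/n)=\tau_j$. Given all the choices, the waiting times at nondirect steps are independent exponential variables with rates $S^n(j)$.

\begin{lemma}\label{lem:lip}
Let $B_L=\{\max_j(\tau_j-\tau_{j-1})\le L/n\}$. There is a constant $C$ such that, for each $L>0$ and uniformly over events $B$ determined by the choices,
\[
\PP(B)\le e^{n(C/L+o(1))}\,\PP(B\cap B_L).
\]
\end{lemma}

\begin{proof}
After $j$ steps the $j$ added urns hold at most $j$ balls, so at least half of them have size $0$ or $1$. Hence $S^n(j)\ge w_*j$ for some $w_*>0$. Also $S^n(0)\ge e^{-o(n)}$ by \eqref{eq:init}. Given the choices, the probability of $B_L$ is therefore at least
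\[
e^{-o(n)}\prod_{j=1}^{n-1}\big(1-e^{-Lw_*j/n}\big)\ge\exp\Big\{n\int_0^\infty\log(1-e^{-Lw_*t})\,dt-o(n)\Big\}.
\]
The integral equals $-\pi^2/(6Lw_*)$.
\end{proof}

\begin{lemma}\label{lem:coins}
The sequence $A^n$ satisfies the LDP with rate function $H(A)=\int_0^1[\ell(a,p)+\ell(1-a,1-p)]\,dt$.
\end{lemma}

\begin{proof}
For a step function $\psi$, independence and Riemann integrability of $p$ give
\[
\frac1n\log\EE e^{n\int\psi\,dA^n}\to\int_0^1\log(1-p+pe^\psi)\,dt .
\]
The limit is finite and differentiable in the values of $\psi$. So the G\"artner--Ellis theorem gives the LDP for the increments over any partition. The paths are $1$-Lipschitz, so the LDP holds in the uniform norm. Its rate function is $\sup_\psi\int[\psi a-\log(1-p+pe^\psi)]\,dt=H(A)$.
\end{proof}

\emph{Change of weights.} Let $\phi_k(t)$ be bounded, a.e.\ continuous, and zero for all but finitely many $k$. Put $t_n=\lfloor nt\rfloor/n$. Given $\chi=(\chi_j)$, the embedded scheme with weights $we^\phi$ has density $e^{n\Psi_n}$ with respect to the one with weights $w$, where
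\[
\Psi_n=\sum_k\Big\{\int_0^1\phi_k(t_n)\,dF^n_k-\int_0^1(e^{\phi_k(t_n)}-1)w(k,t_n)X^n_k(t_n)\,d\theta^n\Big\}.
\]
Suppose that $(Y^n,\theta^n)\to(y,\theta)$ with $\theta$ Lipschitz. Then $dF^n_k$ and $d\theta^n$ converge weakly to absolutely continuous measures, so
\begin{equation}\label{eq:Psi}
\Psi_n\to\Psi=\sum_k\int_0^1\big[\phi_k\dot F_k-(e^{\phi_k}-1)w(k,t)\xi_k\dot\theta\big]dt .
\end{equation}
Consequently, for large $n$, $\Psi_n$ is uniformly close to $\Psi$ when $(Y^n,\theta^n)$ lies in a small neighborhood of $(y,\theta)$.

\subsection{Upper bound}

Fix $y$ with $\xi\ge0$ and a clock $\theta$. Let $T=\theta(1)$, and let $g$ be $T$-admissible, with $E_{-\eta,0}G_\eta<\infty$.

\begin{lemma}\label{lem:moment}
There is $C$ such that $E_{s,k}G_\eta\le e^{C\kappa(k)}$ for all $k\ge0$ and $0\le s\le T+\eta$.
\end{lemma}

\begin{proof}
Integrating over the jump times gives
\[
P_{-\eta,0}(N(s)=k)\ge\frac{\eta^k}{k!}\prod_{i<k}f(i)\,\exp\Big\{-(T+2\eta)\max_{i\le k}f(i)\Big\}\ge e^{-C\kappa(k)} .
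\]
By the Markov property, $E_{-\eta,0}G_\eta\ge e^{-k\|g\|_\infty}P_{-\eta,0}(N(s)=k)\,E_{s,k}G_\eta$.
\end{proof}

\begin{lemma}\label{lem:cond}
For any weights satisfying \eqref{eq:tail} and any $\eps>0$, there is a neighborhood $O$ of $(y,\theta)$ such that, for large $n$ and all $\chi$,
\[
\PP\big((Y^n,\theta^n)\in O\mid\chi\big)\le\exp\Big\{-n\Big(\int g\,d\mu-\eps\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Call an urn \emph{large} if its size exceeds $d$. We construct the embedding as follows. The other urns are driven by independent Poisson random measures. Each initially large urn follows its own birth process. The $i$th urn to become large follows, from then on, the $i$th of a sequence of independent birth processes started from $d+1$. These processes are continued beyond $\tau_n$.

Let $G_x$ be the variable $G_\eta$ for the process of a large urn $x$. At most $n$ urns become large. The time at which the $i$th does so is determined without the $i$th and later processes of the sequence. Successive conditioning and Lemma \ref{lem:moment} give, for $0<\delta<1$,
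\[
\frac1n\log\EE\Big[\prod_x(1+\delta G_x)\Bigm|\chi\Big]\le\log\big(1+\delta e^{C\kappa(d+1)}\big)+\sum_{k>d}c^n_k\log\big(1+\delta e^{C\kappa(k)}\big).
\]
By \eqref{eq:init} and dominated convergence, we can fix $\delta$ so that the right side is at most $\eps/2$ for large $n$.

Take $D>d$, and let $n\nu^n_D$ be the number of urns of size greater than $D$ after step $n$. Suppose that $|\tau_n-T|\le\eta$. In the product, keep only these urns, and take $u=\tau_n$ in the definition of $G_x$. Each of these urns makes at most $D$ jumps from sizes in $(d,D]$. Hence
\[
\frac1n\sum_x\log(1+\delta G_x)\ge\frac1n{\sum_j}'g(\tau_j)-\nu^n_D\big(\log(1/\delta)+D\|g\|_\infty\big),
\]
where $\sum'$ runs over the steps that choose an urn of size greater than $D$. As $(Y^n,\theta^n)\to(y,\theta)$, the right side tends to
\[
\int_0^1g(\theta)\Big(1-a-\sum_{k\le D}\dot F_k\Big)dt-\nu_D\big(\log(1/\delta)+D\|g\|_\infty\big),\qquad\nu_D=\sum_{k>D}c_k+F_D(1).
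\]
The integral tends to $\int g\,d\mu$ as $D\to\infty$. Since $\sum_D\nu_D\le\tilde c+1$, we have $\liminf D\nu_D=0$. So for a suitable $D$ and $O$, the product is at least $\exp\{n(\int g\,d\mu-\eps/2)\}$ on $O$. Markov's inequality finishes the proof.
\end{proof}

Apply Lemma \ref{lem:cond} to the weights $we^\phi$, with $\phi$ continuous, and return to $w$ by \eqref{eq:Psi}. Then average over $\chi$ using Lemma \ref{lem:coins}. This gives
\[
\inf_{O\ni(y,\theta)}\limsup_n\frac1n\log\PP\big((Y^n,\theta^n)\in O\big)\le-H(A)-\Psi-\int g\,d\mu .
\]
The supremum of $\Psi$ over $\phi$ is the second integral in \eqref{eq:J}, because $\ell(x,z)=\sup_\lambda\{\lambda x-(e^\lambda-1)z\}$. Optimizing also over $g$, we may replace the right side by $-J(y,\theta)$. The same bound is trivial if some $\xi_k$ takes a negative value.

On $B_L$, the pair $(Y^n,\theta^n)$ lies in the compact set $\mathcal K_L$ defined by $\theta(0)=0$ and $0\le\dot\theta\le L(1-\dot A)$. Cover the fiber of $\mathcal K_L$ above $y$ by finitely many of the neighborhoods just found. By compactness, they also cover the part of $\mathcal K_L$ above some neighborhood of $y$. Lemma \ref{lem:lip} now bounds the left side of \eqref{eq:goal} by $-\hat I(y)+C/L$. Letting $L\to\infty$ proves the upper bound.

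\subsection{Lower bound}

Fix $y$ and a clock $\theta$ with $J(y,\theta)<\infty$ and $\dot\theta\le L(1-a)$, where $L\ge1$. Let $T=\theta(1)$. We show that every neighborhood $O$ of $(y,\theta)$ satisfies
\begin{equation}\label{eq:LB}
\liminf_n\frac1n\log\PP\big((Y^n,\theta^n)\in O\big)\ge-J(y,\theta).
\end{equation}
This gives the second inequality in \eqref{eq:goal}.

Passing from the weights $f$ to $w=fe^\phi$ changes $J$ to $J-\Psi$. So by \eqref{eq:Psi} we may assume that $w=f$. By Lemma \ref{lem:coins}, there are $\delta_n\to0$ with $\PP(\|A^n-A\|_\infty\le\delta_n)\ge e^{-n(H(A)+o(1))}$. It therefore suffices to fix deterministic sequences $\chi$ with $A^n\to A$, and to prove \eqref{eq:LB} conditionally on them, with $J(y,\theta)$ replaced by $J_0+\C_T(\mu)$. Here
\[
J_0=\sum_k\int_0^1\ell\big(\dot F_k,f(k)\xi_k\dot\theta\big)dt .
\]
Put $R(t)=t-A(t)=m(t)+\sum_kF_k(t)$ and $R^n(t)=t-A^n(t)$. Let $k_0$ be such that $O$ restricts only the $F_k$ with $k\le k_0$.

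Fix a small $h>0$, and start the embedding at time $-4h$ instead of $0$. A \emph{role} is a birth process with rates $f$ and with a prescribed starting time and size. Different roles are independent. In Steps 1--3 we define three families of roles, and an event for each family. In Step 4 we hand the roles to urns. Constants $C$ do not depend on $h$ or $n$.

\subsubsection*{Step 1: Regular roles}

Reserve one initial urn $x_0$. For each other initial urn of size at most $K$, take a role of that size starting at time $0$. For each $1\le j\le n$, take a role of size $\chi_j$ starting at time $\theta(j/n)$. Let $n\hat F_k(t)$ count the jumps from size $k$ made by these roles up to time $\theta(t)$.

\begin{lemma}\label{lem:regular}
For all large $K$, and then for large $n$, the event
\begin{equation}\label{eq:regular}
\max_{k\le k_0}\|\hat F_k-F_k\|_\infty\le h,\qquad\Big\|\sum_k\hat F_k-\sum_kF_k\Big\|_\infty\le h
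\end{equation}
has probability at least $e^{-n(J_0+h)}$.
\end{lemma}

\begin{proof}
Read each role on the scale $t$, on which its jump rates are $f(k)\dot\theta(t)$. Choose $\eps_k>0$ with $\sum(1+f(k))\eps_k$ small, and put
\[
\rho_k(t)=\frac{\dot F_k(t)}{\xi_k(t)+\eps_k}\le\frac1{\eps_k}.
\]
Since $J_0<\infty$, $\rho_k$ vanishes a.e.\ on $\{\dot\theta=0\}$. Let $Q_{s,k}$ be the law of the birth process on $[s,1]$ started from $k$, with rates $\rho_i(t)$. Consider the finite measure
\[
\mathbf Q=\sum_k(c_k+\eps_k)Q_{0,k}+\int_0^1\big[(1-a(s))Q_{s,0}+a(s)Q_{s,1}\big]ds .
\]
The $\mathbf Q$-mass $z_k(t)$ of the paths at size $k$ at time $t$ solves
\[
\dot z_k=(1-a)1_{k=0}+a1_{k=1}+\rho_{k-1}z_{k-1}-\rho_kz_k,\qquad z_k(0)=c_k+\eps_k,
\]
where $\rho_{-1}=0$. This triangular system has bounded coefficients in each equation, and $\xi_k+\eps_k$ solves it. Hence $z_k=\xi_k+\eps_k$, and the $\mathbf Q$-mass of the jumps from $k$ up to time $t$ is $F_k(t)$. In particular, the total number of jumps is $\mathbf Q$-integrable.

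The logarithm of the density of $Q_{s,k}$ with respect to the original law is
\[
\mathcal L=\sum_{\text{jump times }t}\log\frac{\rho_{N(t-)}(t)}{f(N(t-))\dot\theta(t)}-\int_s^1\big[\rho_{N(t)}(t)-f(N(t))\dot\theta(t)\big]dt .
\]
By \eqref{eq:ell}, it is $\mathbf Q$-integrable and
\[
\int\mathcal L\,d\mathbf Q=\sum_k\int_0^1\ell\big(\dot F_k,f(k)(\xi_k+\eps_k)\dot\theta\big)dt\le J_0+T\sum_kf(k)\eps_k .
\]

Now give the roles the laws $Q_{s,k}$, independently. The law $Q_{s,k}$ is obtained from $Q_{0,k}$ by conditioning on no jump before $s$, an event of probability at least $e^{-1/\eps_k}$. Moreover, $Q_{0,k}$ has positive weight in $\mathbf Q$. So, for fixed $k$, the jump counts and $\mathcal L$ are uniformly integrable in $s$, and their means are continuous in $s$. The weak law of large numbers applies. Since $A^n\to A$, the limits are integrals against the measure $\mathbf Q'$ obtained from $\mathbf Q$ by removing $\sum_k\eps_kQ_{0,k}+\sum_{k>K}c_kQ_{0,k}$.

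The removed mass $\zeta$ can be made arbitrarily small. Removing it does not increase the integral of $\mathcal L$, because relative entropies are nonnegative. A path jumps from $k$ at most once, so the removal lowers $F_k$ by at most $\min(\zeta,F_k(1))$. The sum of these losses tends to $0$ with $\zeta$. The convergence of the jump counts is uniform in $t$, as they are monotone with continuous limits.

Thus, under the new law, with probability tending to $1$, \eqref{eq:regular} holds and the sum of the variables $\mathcal L$ is at most $n(J_0+h)-1$. Changing the measure back proves the lemma.
\end{proof}

We fix such a $K$, which also satisfies $\sum_{k>K}f(k)c^n_k\le h$ for large $n$.

\subsubsection*{Step 2: Roles that carry the condensate}

Choose $u_0<\dots<u_M$ with mesh at most $h$, such that $-h\le u_0<0$, $u_{M-1}<T<u_M$, and no $u_i$ is an atom of $\mu$. Let $\mu_i=\mu((u_{i-1},u_i])$.

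\begin{lemma}\label{lem:seeds}
Take $\lfloor hn\rfloor$ independent processes with law $P_{u_0,0}$. Let $V_i\in\N_0\cup\{\infty\}$ be their total number of jumps in $(u_{i-1},u_i]$. Then
\[
\liminf_n\frac1n\log P\Big(\Big|\frac{V_i}n-\mu_i\Big|\le\frac hM\text{ for }i<M,\ \ \frac{V_M}n\ge\mu_M-\frac hM\Big)\ge-\C_T(\mu)-Ch .
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the vector of jump counts of one process. Let $\Delta^D$ be $\Delta$ with $\Delta_M$ replaced by $\min(\Delta_M,D)$, and put
\[
\Lambda_D(\lambda)=\log E\big[e^{\lambda\cdot\Delta^D};\,N(u_{M-1})\le D\big].
\]
Let $x=(\mu_i/h)_{i\le M}$ and $\delta=1/(2M)$. Let $B$ be the set of $z$ with $|z_i-x_i|\le\delta$ for $i<M$ and $z_M\ge x_M-\delta$.

Require all the processes to satisfy $N(u_{M-1})\le D$, and apply Cram\'er's theorem to the bounded vectors $\Delta^D$ and an open set slightly larger than $B$. The limit inferior in the lemma is then at least $-h\inf_B\Lambda_D^*$, where $\Lambda_D^*$ is the Legendre transform. Since $\Lambda_D$ is finite everywhere, Fenchel duality gives
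\[
\inf_B\Lambda_D^*=\sup_{\lambda:\,\lambda_M\ge0}\big\{\lambda\cdot x-\delta|\lambda|_1-\Lambda_D(\lambda)\big\}.
\]
On $\{\lambda_M\ge0\}$, the functions $\Lambda_D$ increase to
\[
\Lambda(\lambda)=\log E\big[e^{\lambda\cdot\Delta};\,N(u_{M-1})<\infty\big],\qquad 0\cdot\infty=0 .
\]
Every point of $\N_0^M$ is a value of $\Delta$ with positive probability, and $x$ is a convex combination of finitely many such points. Hence $\lambda\cdot x-\Lambda_D(\lambda)$ is bounded above, uniformly in $\lambda$ and large $D$. The term $\delta|\lambda|_1$ therefore makes the superlevel sets of the expression in braces compact. These sets decrease with $D$, so the limit in $D$ and the supremum can be exchanged. Since $\Lambda\ge\log P(\Delta=0)=-f(0)(u_M-u_0)$, we obtain
\[
\lim_Dh\inf_B\Lambda_D^*\le\sup\Big\{\sum_i\lambda_i\mu_i:\ \lambda_M\ge0,\ \Lambda(\lambda)<\infty\Big\}+Ch .
\]

It remains to bound the last supremum by $\C_T(\mu)$. Take such a $\lambda$, and a bounded continuous $g$ with $g\le\lambda_i$ on $(u_{i-1},u_i]$ for each $i$. As no $u_i$ is an atom, $\int g\,d\mu$ can be made arbitrarily close to $\sum\lambda_i\mu_i$. Choose $\eta$ with $u_0<-\eta$ and $u_{M-1}<T-\eta<T+\eta<u_M$. On the event that there is no jump before $-\eta$, we have $G_\eta\le e^{\lambda\cdot\Delta}1\{N(u_{M-1})<\infty\}$, because $\lambda_M\ge0$. This event has positive probability, so $g$ is $T$-admissible.
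\end{proof}

We use these $\lfloor hn\rfloor$ processes as roles, shifted earlier by $h$. They start empty at time $u_0-h\ge-2h$. Let $\mathcal S(u)$ be their total number of jumps up to time $u$. On the event of Lemma \ref{lem:seeds}, comparison with the neighboring grid points gives
\begin{equation}\label{eq:seeds}
\begin{aligned}
\mathcal S(u)&\ge n\big(\mu([0,u])-h\big)&&\text{for }0\le u\le T,\\
\mathcal S(u)&\le n\big(\mu([0,u+2h])+h\big)&&\text{for }-2h\le u<T-2h .
\end{aligned}
\end{equation}

\subsubsection*{Step 3: Start-up roles}

These roles create a reserve of empty urns. The urn $x_0$ has a role starting at time $-4h$. We require it to jump once in $(-4h,-3h)$, and at no other time up to $T$. If $b$ is the size of $x_0$, this has probability at least $hf(b)e^{-(T+4h)\max(f(b),f(b+1))}$, which is $e^{-o(n)}$ by \eqref{eq:init}.

Define $r$ by $4hn\le2^r<8hn$. Place consecutive intervals $W_0,\dots,W_{r-1}$ inside $(-3h,-2h)$, with $|W_i|=h2^{i-r}$. At the left end of $W_i$, start $2^i$ empty roles. We require each of them to jump twice in $W_i$, and at no other time up to $T$. This has probability at least
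\[
\prod_{i<r}\big(C^{-1}h^24^{i-r}\big)^{2^i}\ge e^{-Cnh\log(2/h)} .
\]
Each jump creates an empty urn. When $W_i$ begins, $2^{i+1}-1$ empty urns have been created and $2^i-1$ of them have been used, so $2^i$ are available. By time $-2h$ there have been $2^{r+1}-1$ jumps, and $2^r$ empty urns are left over.

\subsubsection*{Step 4: Assembling the scheme}

At its starting time, a role belonging to an initial urn is handed to that urn, if its size has not changed. Any other role is handed to the oldest added urn of the right size that has no role, if there is one. From then on, the urn rings when its role jumps. Urns without a role are \emph{idle}, and ring independently at their usual rates. A role is independent of the past at its starting time, so this is a construction of the embedded scheme.

Suppose that the events of Steps 1--3 hold and that $\|R^n-R\|_\infty\le h$. Consider the evolution in which no idle urn rings up to time $\tau_n$. Let $\mathcal R(u)$ be the total number of jumps of all roles up to time $u$. Since $\mu([0,\theta(t)])\ge m(t)$, \eqref{eq:regular} and \eqref{eq:seeds} give
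\begin{equation}\label{eq:supply}
\mathcal R(\theta(t))\ge2^{r+1}-1+n(R(t)-2h)\ge nR^n(t)+(2^r-1)+hn .
\end{equation}

\begin{lemma}
In this evolution, every role starting before $\tau_n$ finds an urn, and
\begin{equation}\label{eq:sync}
\theta(j/n)-24Lh\le\tau_j\le\theta(j/n),\qquad0\le j\le n .
\end{equation}
\end{lemma}

\begin{proof}
The roles of Steps 2 and 3 find urns by the count in Step 3. For the regular roles, we use induction on the starting time $s<\tau_n$. Let $j$ be the largest index with $\theta(j/n)=s$. By induction there have been $\mathcal R(s)$ rings by time $s$, and each has created an empty urn. By \eqref{eq:supply}, these urns suffice for all roles that need an added empty urn up to time $s$.

Step $j$ occurs at the time of ring number $nR^n(j/n)$, or at the start if this number is $0$. So \eqref{eq:supply} also shows that step $j$ has occurred by time $s$. Hence the required $nA^n(j/n)$ urns of size one have been created. This proves the first assertion and the upper bound on $\tau_j$.

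For the lower bound, let $t=j/n$. If $\theta(t)<20Lh$, we use $\tau_j\ge-4h$. Otherwise, let $t'$ be the largest point with $\theta(t')=\theta(t)-20Lh$, and put $u=\theta(t')-2h$. Then $\mu([0,\theta(t')])=m(t')$. Also $R(t')\le R(t)-20h$, because $\dot\theta\le L\dot R$. By \eqref{eq:regular} and \eqref{eq:seeds},
\[
\mathcal R(u)\le16hn+n(R(t')+2h)\le n(R(t)-2h)<nR^n(t).
\]
Hence $\tau_j>u$.
\end{proof}

Steps 2 and 3 use at most $10hn$ roles, and each jumps from a given size at most once. So \eqref{eq:regular} and \eqref{eq:sync} give, for $k\le k_0$ and large $n$,
\[
\|F^n_k-F_k\|_\infty\le Ch+\sup\{F_k(t)-F_k(s):\ s\le t,\ \theta(t)-\theta(s)\le24Lh\}.
\]
The supremum tends to $0$ with $h$, because $J_0<\infty$ forces $dF_k\ll d\theta$. After moving the origin of time back to $0$, we also have $\|\theta^n-\theta\|_\infty\le Ch$. Thus $(Y^n,\theta^n)\in O$ if $h$ is small and $n$ is large.

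\subsubsection*{Step 5: The cost of the idle urns}

Given the roles, the probability that no idle urn rings is $e^{-Z}$, where $Z$ is the integral over $[-4h,\tau_n]$ of the total idle rate in the evolution above. The idle added urns have size $0$ or $1$. Their number at a time $u<\tau_n$ is at most $\#\{j:\tau_j\le u<\theta(j/n)\}$. By \eqref{eq:sync} and the choice of $K$,
\[
\frac Zn\le24Lh\max(f(0),f(1))+4h\sum_kf(k)c^n_k+(T+4h)\sum_{k>K}f(k)c^n_k\le Ch .
\]
Multiplying the probabilities from Steps 1, 2, 3 and 5, we find
\[
\liminf_n\frac1n\log\PP\big((Y^n,\theta^n)\in O\mid\chi\big)\ge-J_0-\C_T(\mu)-Ch\log(2/h).
\]
Letting $h\downarrow0$ proves \eqref{eq:LB}. This completes the proofs of Proposition \ref{prop:joint} and Theorem \ref{thm:main}. \qed

\section{Proof of Corollary \ref{cor:explicit}}\label{sec:explicit}

For $u>0$ and $k\ge1$,
\begin{equation}\label{eq:birth}
\prod_{i<k}\Big(1+\frac k{uf(i)}\Big)^{-1}\le P_{0,0}(N(u)\ge k)\le e^{ku}\prod_{i<k}\Big(1+\frac k{f(i)}\Big)^{-1}.
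\end{equation}
For the lower bound, require each of the first $k$ holding times to be at most $u/k$, and use $1-e^{-x}\ge x/(1+x)$. The upper bound is Chernoff's inequality for their sum.

\begin{lemma}\label{lem:eval}
Let $\mu$ be the image of $v_\infty dt$ under a clock $\theta$, and let $T=\theta(1)$.
\begin{enumerate}
\item[(i)] If $\gamma_f=\infty$, then $\C_T(\mu)=\infty$ unless $\mu=0$.
\item[(ii)] If $f(k)=k+1$, then $\C_T(\mu)=\int_0^1\ell(v_\infty,m\dot\theta)\,dt$.
\item[(iii)] If $f(k)/k\to\infty$, then $\C_T(\mu)=0$ when $m\dot\theta=0$ a.e., and $\C_T(\mu)=\infty$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:birth}, $N(u)$ has all exponential moments. So every constant is admissible.

(ii) Let $M(u)=\mu([0,u])$, and for bounded Borel $\phi$ put
\[
\Phi(\phi)=\int\phi\,d\mu-\int_0^T(e^\phi-1)M\,du=\int_0^1\big[\phi(\theta)v_\infty-(e^{\phi(\theta)}-1)m\dot\theta\big]dt .
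\]
Let $E$ be the set where $\dot\theta$ exists and is positive. Each point of $E$ is the only preimage of its image. So $\phi\circ\theta$ can be any bounded Borel function on $E$, and any constant off $E$. It follows that $\sup\Phi=\int\ell(v_\infty,m\dot\theta)\,dt$. By approximation, the supremum is the same over continuous $\phi$.

Given a continuous $\phi$ and $\eps>0$, let $\psi(u)=\eps+\int_u^T(e^\phi-1)\,ds$, and let $g=\phi-\psi$ on $[-1,T+1]$. Then $\int g\,d\mu=\Phi(\phi)-\eps M(T)$. Under $P_{-\eta,0}$,
\[
\exp\Big\{\int_{-\eta}^ug\,dN+\psi(u)(N(u)+1)\Big\}=e^{\psi(-\eta)}\exp\Big\{\int_{-\eta}^u\phi\,dN-\int_{-\eta}^u(e^\phi-1)(N+1)\,ds\Big\}
\]
is a supermartingale. The process $N+1$ is a Yule process. By its branching property, for small $\eta$,
\[
E\big[e^{\|g\|_\infty(N(T+\eta)-N(T-\eta))}\mid N(T-\eta)\big]\le e^{\psi(T-\eta)(N(T-\eta)+1)},
\]
since $E_{0,0}e^{\|g\|_\infty N(2\eta)}\to1$ and $\psi(T-\eta)\to\eps$. Hence $g$ is admissible, and $\C_T(\mu)\ge\sup\Phi$.

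Conversely, let $g$ be admissible. The function $z(s)=E_{s,0}\exp\int_{(s,T]}g\,dN$ is bounded on $[0,T]$ by Lemma \ref{lem:moment}. Conditioning on the first jump and using the branching property, we get
\[
z(s)=e^{s-T}+\int_s^Te^{s-u+g(u)}z(u)^2\,du .
\]
So $\psi=\log z$ satisfies $\dot\psi=1-e^{g+\psi}$ and $\psi(T)=0$. Therefore $\int g\,d\mu=\Phi(g+\psi)\le\sup\Phi$.

(iii) By \eqref{eq:birth}, $P_{0,0}(N(u)\ge k)=e^{-o(k)}$ for every $u>0$. Suppose that $g\ge\eps>0$ near $T$. Let $N$ wait at $0$ until just before $T$, and then make $k$ jumps by time $T$. This shows that $E_{-\eta,0}G_\eta\ge e^{\eps k-o(k)}$ for all $k$, so $g$ is not admissible.

Suppose instead that $g\le-\eps$ on $[T-2\eta,T+2\eta]$. If $T\le\eta$, then $G_\eta\le1$. Otherwise, given $N(T-2\eta)=k<\infty$, the number of jumps in $(T-2\eta,T-\eta]$ dominates a Poisson variable of mean $\eta\min_{i\ge k}f(i)$. So the conditional mean of $G_\eta$ is at most
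\[
\exp\Big\{k\|g\|_\infty-(1-e^{-\eps})\,\eta\min_{i\ge k}f(i)\Big\},
\]
which is bounded in $k$. Thus every $g$ with $g(T)<0$ is admissible.

It follows that $\C_T(\mu)$ is $0$ if $\mu([0,T))=0$, and is infinite otherwise. Finally, $\mu([0,T))=0$ holds exactly when $\theta$ is constant on $\{m>0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
(a) If $0<\alpha<\infty$, divide $w$ by $\alpha$. This changes neither the scheme nor \eqref{eq:local}, and we may then take $f(k)=k+1$ in (SEL). So Lemma \ref{lem:eval} applies in every case.

Put $x_k=\dot F_k$ and $\omega_k=w(k,t)\xi_k$ for finite $k$, and put $x_\infty=v_\infty$ and $\omega_\infty=\alpha m$. Thus $\sum x_k=1-a$ and $\sum\omega_k=\sigma$. Note that $v_\infty=0$ a.e.\ on $\{m=0\}$. By Lemma \ref{lem:eval}, $J$ is an integral over $t$. Where $\sigma<\infty$, its integrand is
\begin{equation}\label{eq:split}
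\Big[a\log\frac ap+\sum_{0\le k\le\infty}x_k\log\frac{x_k\sigma}{(1-p)\omega_k}\Big]+\ell(1-a,\sigma\dot\theta).
\end{equation}
Take $\dot\theta=(1-a)\min(L,1/\sigma)$. The last term is then at most $\log^+(1/(L\sigma))$. On $\Gamma$ we have $\xi_0+\xi_1\ge t/2$, so $\sigma$ is at least a constant times $t$. Hence the integral of the last term tends to $0$ as $L\to\infty$. By the log-sum inequality, the bracket is minimized at $a=v_0p/q_0$, taken to be $0$ if $q_0=0$. Its minimum is $\sum v_k\log(v_k/q_k)$.

Where $\sigma=\infty$, finite cost forces $\dot\theta=0$, in agreement with the choice above. It also forces $x_k=0$ for finite $k$, and $v_\infty=0$ unless $\alpha m=\infty$. Then $a=v_0$, and the integrand is again $\sum v_k\log(v_k/q_k)$.

(b) If $\gamma_f=\infty$, condensed paths have infinite cost by Lemma \ref{lem:eval}(i). For the converse, the probability that the root receives all $n$ edges is
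\[
\prod_{i<n}\Big(1+\frac{if(0)}{f(i)}\Big)^{-1}\ge\max(1,f(0))^{-n}\prod_{i<n}\Big(1+\frac n{f(i)}\Big)^{-1}.
\]
On this event, $\X^n$ tends to the condensed path $\xi^*=\langle t,0,0,\dots\rangle$. The large deviation upper bound gives $I(\xi^*)\le\gamma_f+\log^+f(0)$.
\end{proof}

\begin{proof}[Proof of the claims in Example \ref{ex:primes}]
Let $\pi_k=|\mathcal T\cap[0,k)|$. To reach $k$, the process must complete $\pi_k$ holding times of rate $1$. So, if $\gamma>0$,
\[
P_{0,0}(N(u)\ge k)\le u^{\pi_k}/\pi_k!=e^{-(\gamma+o(1))k},
\]
and every constant less than $\gamma$ is admissible. The constant $0$ is always admissible.

Now suppose that $g>\gamma'>\gamma$ at some point of $[0,T]$. For any $\eta$, this inequality holds on an interval $W\subset[-\eta,T]$ of positive length. Let $k\in\mathcal T$. Consider the event that $N$ waits at $0$ until $W$ begins, reaches $k$ during $W$, and stays at $k$ until time $T$. By \eqref{eq:birth}, it has probability at least $e^{-(\gamma+o(1))k}$, since the indices outside $\mathcal T$ contribute only $e^{-O(\sqrt k)}$. On this event $G_\eta\ge e^{\gamma'k}$, so $g$ is not admissible.

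Hence $\C_T(\mu)=\gamma\mu([0,T])$. The formula for $I$ follows by minimizing over $\dot\theta$ as in \eqref{eq:split}, with $a=0$ and with the sum restricted to finite $k$.
\end{proof}

\section{Proof of Theorem \ref{thm:lin}}\label{sec:lin}

Let $I$ be given by \eqref{eq:local}. For $0<\eps<1$, a superscript $\eps$ refers to the scheme with $\beta$ replaced by $\max(\beta,\eps)$. Corollary \ref{cor:explicit} applies to that scheme. The total weights are deterministic. Since at least $j+1$ balls are present after step $j$,
\[
1\le\frac{S^{n,\eps}(j)}{S^n(j)}\le1+\eps\frac{|U^n(0)|+j}{j+1}.
\]
Put $e(\eps)=\int_0^1\log(1+\eps(c+t)/t)\,dt$, which tends to $0$ with $\eps$. The paths $\X^n$ lie in a fixed compact set, so it again suffices to prove local bounds as in \eqref{eq:goal}.

\emph{Upper bound.} Every sequence of choices is at most $e^{n(e(\eps)+o(1))}$ times as likely under $\PP$ as under $\PP^\eps$. So the local upper bound at $\xi$ holds with $I^\eps(\xi)-e(\eps)$. Since $q^\eps\to q$, lower semicontinuity of relative entropy and Fatou's lemma give $\liminf_{\eps\to0}I^\eps(\xi)\ge I(\xi)$.

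\emph{Lower bound.} Let $I(\xi)<\infty$, and let $y\in\Y$ correspond to $\xi$ and $a=v_0p/q_0$. Then $\dot F_0=0$ a.e.\ on $\{\beta=0\}$. By \eqref{eq:split},
\[
\hat I^\eps(y)\le I(\xi)+\int_0^1\log(\sigma^\eps/\sigma)\,dt\le I(\xi)+e(\eps).
\]
Call step $j+1$ \emph{bad} if it chooses an old empty urn and $\beta(j/n)<\eps$. Let $\delta=\eps+\int_{\{\beta\le\eps\}}\dot F_0\,dt$, which tends to $0$ with $\eps$. As $\beta$ is continuous a.e., there are at most $\delta n$ bad steps when $Y^n$ is close to $y$ and $n$ is large. By Proposition \ref{prop:joint}, any such neighborhood of $y$ has $\PP^\eps$-probability at least $e^{-n(I(\xi)+e(\eps)+o(1))}$.

Fix a nonempty initial urn $x_0$, of initial size $b_0$. Let $s$ be a sequence of choices with at most $\delta n$ bad steps. Call an urn bad if it received its first ball at a bad step. Form $s'$ by redirecting to $x_0$ every ball that went to a bad urn. This changes each $X^n_k$ by at most $\delta+1/n$.

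We now fix $s'$ and the set of bad steps, and sum $\PP^\eps(s)$ over the possible $s$, one step at a time. Let $\beta_1=1+\sup\beta$.
\begin{itemize}
\item At a step where $s'$ does not choose $x_0$, the two sequences make the same choice. Its probability under $\PP^\eps$ is at most $1+\eps$ times its probability under $\PP$.
\item At the $i$th step where $s'$ chooses $x_0$, the weight of $x_0$ in $s'$ is at least $b_0+i-1\ge i$. If the step is bad, the urns that $s$ may choose have total weight at most $Cn$. If it is not, they have total weight at most $b_0+i-1+(\delta n+1)\beta_1$.
\end{itemize}
Summing also over the set of bad steps gives
\[
\sum_{s\mapsto s'}\PP^\eps(s)\le\PP(s')\,(1+\eps)^n\prod_{i=1}^n\Big(1+\frac{(\delta n+1)\beta_1}i\Big)\sum_{b\le\delta n}\binom nb\frac{(Cn)^b}{b!}.
\]
The factor multiplying $\PP(s')$ is at most $e^{Cn\delta\log(2/\delta)}$ for small $\eps$ and large $n$. Sum over $s'$ and let $\eps\downarrow0$. Every neighborhood of $\xi$ then has $\PP$-probability at least $e^{-n(I(\xi)+o(1))}$. \qed

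\section{Proof of Theorem \ref{thm:fail}}\label{sec:fail}

Let $j_0=\lceil0.99n\rceil$ and $r=n-j_0$. The first $j_0$ steps use $f(k)=e^{k^2}$. We first show that they cannot produce many large urns. Let $W$ be the number of balls, after step $j_0$, in urns of size greater than $d$ other than one chosen largest urn.

\begin{lemma}\label{lem:onehub}
For some $d$ and all large $n$, $\PP(W>n/100)\le e^{-n}$.
\end{lemma}

\begin{proof}
We may use the weights $f$ for all $n$ steps. In the embedding, urn $x\in\{0,\dots,j_0\}$ follows its own birth process from time $\tau_x$, and $\tau_x$ is determined by the processes of the earlier urns. Let $b_x(u)$ be the value of this process at time $u$, with $b_x(u)=0$ for $u<\tau_x$.

Under $P_{0,0}$, the density of the time of the jump from $k$ is $f(k)P_{0,0}(N(u)=k)$. This time is an exponential variable of rate $f(0)=1$ plus an independent nonnegative variable, so its density is at most $1$. Hence $P_{0,0}(N(u)=k)\le e^{-k^2}$.

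By Lemma \ref{lem:lip} with $L=1$, for a constant $C_0$,
\begin{align*}
\PP(W>n/100)&\le e^{C_0n}\,\PP(W>n/100,\ \tau_{j_0+1}\le1)\\
&=e^{C_0n}\int_0^1\EE\big[S^n(j_0);\,W>n/100,\ \tau_{j_0}\le u<\tau_{j_0+1}\big]du .
\end{align*}
The total weight is at most $n+1$ times the weight of a largest urn $z$. So, for $\lambda>0$, the random variable inside the expectation is at most
\[
(n+1)e^{-\lambda n/100}\sum_zf(b_z(u))1\{b_z(u)\le n\}\prod_{x\ne z}\big(1+e^{\lambda b_x(u)}1\{d<b_x(u)<\infty\}\big).
\]
Given $\lambda$, choose $d$ with $\sum_{k>d}e^{\lambda k-k^2}\le1$. By successive conditioning, the expectation is at most $(n+1)^3e^{-\lambda n/100}2^n$. Taking $\lambda$ large proves the lemma.
\end{proof}

Suppose that an LDP holds with rate function $I$, and let $\xi^*=\langle t,0,0,\dots\rangle$.

First take $n=2\cdot4^i$. The initial urn receives all of the first $j_0$ balls with probability $\prod_{j<j_0}(1+je^{-j^2})^{-1}$, which is bounded away from $0$. For $j_0\le j<n$ it then receives the next ball with probability $(j+1)/(2j+1)\ge1/2$. The upper bound of the LDP gives
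\begin{equation}\label{eq:good}
I(\xi^*)\le\frac{\log2}{100}.
\end{equation}

Now take $n=4^i$, and let $O=\{\xi:\xi_0(1)>1-\delta\}$, a neighborhood of $\xi^*$. If $\X^n\in O$, at most $\delta n+1$ urns are ever nonempty. Suppose also that $W\le n/100$ and that $\delta<1/(200d)$. Then, for large $n$, the following event $B$ holds: after step $j_0$, at most $n/50$ balls lie outside the largest urn.

On $B$, during the last $r$ steps the size of that urn stays in $[0.97n,n)$, so its weight is $1$. The other nonempty urns hold at most $0.03n$ balls, and so have total weight at most $0.06n$. At least $0.96n$ urns are empty. Thus each of the last $r$ steps chooses a nonempty urn with conditional probability at most $1/10$.

If $\X^n\in O$, all but $\delta n+1$ of these steps choose a nonempty urn. With Lemma \ref{lem:onehub}, for small $\delta$ and large $n$,
\[
\PP(\X^n\in O)\le e^{-n}+2^r10^{-(r-\delta n-1)}\le4^{-r}.
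\]
The lower bound of the LDP gives $I(\xi^*)\ge(\log4)/100$, contradicting \eqref{eq:good}. \qed

\begin{thebibliography}{99}

\bibitem{AK} Athreya, K. B. and Karlin, S. (1968). Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.} \textbf{39} 1801--1817.

\bibitem{BA} Barab\'asi, A.-L. and Albert, R. (1999). Emergence of scaling in random networks. \emph{Science} \textbf{286} 509--512.

\bibitem{BMS} Bryc, W., Minda, D. and Sethuraman, S. (2009). Large deviations for the leaves in some random trees. \emph{Adv. in Appl. Probab.} \textbf{41} 845--873.

\bibitem{CS} Choi, J. and Sethuraman, S. (2013). Large deviations for the degree structure in preferential attachment schemes. \emph{Ann. Appl. Probab.} \textbf{23} 722--763.

\bibitem{CSV} Choi, J., Sethuraman, S. and Venkataramani, S. C. (2014). A scaling limit for the degree distribution in sublinear preferential attachment schemes. arXiv:1402.4088.

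\bibitem{CHJ} Chung, F., Handjani, S. and Jungreis, D. (2003). Generalizations of Polya's urn problem. \emph{Ann. Comb.} \textbf{7} 141--153.

\bibitem{DZ} Dembo, A. and Zeitouni, O. (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, New York.

\bibitem{DM} Dereich, S. and M\"orters, P. (2009). Random networks with sublinear preferential attachment: Degree evolutions. \emph{Electron. J. Probab.} \textbf{14} 1222--1267.

\bibitem{DMN} Doku-Amponsah, K., Mettle, F. O. and Nortey, E. N. N. (2014). Large deviation principle for the empirical degree measure of preferential attachment random graphs. arXiv:1404.1205.

\bibitem{GI} Galganov, O. and Ilienko, A. (2026). Explosion and non-explosion in pure birth Crump--Mode--Jagers branching processes. arXiv:2601.06850.

\bibitem{Iy} Iyer, T. (2026). A counter-example to persistence in generalised preferential attachment trees. arXiv:2604.15007.

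\bibitem{KR} Krapivsky, P. L. and Redner, S. (2001). Organization of growing random networks. \emph{Phys. Rev. E} \textbf{63} 066123.

\bibitem{LN} L\'eonard, C. and Najim, J. (2002). An extension of Sanov's theorem: Application to the Gibbs conditioning principle. \emph{Bernoulli} \textbf{8} 721--743.

\bibitem{OS} Oliveira, R. and Spencer, J. (2005). Connectivity transitions in networks with super-linear preferential attachment. \emph{Internet Math.} \textbf{2} 121--163.

\bibitem{RTV} Rudas, A., T\'oth, B. and Valk\'o, B. (2007). Random trees and general branching processes. \emph{Random Structures Algorithms} \textbf{31} 186--202.

\bibitem{SV} Sethuraman, S. and Venkataramani, S. C. (2017). On the growth of a superlinear preferential attachment scheme. arXiv:1704.05568.

\end{thebibliography}
\end{document}
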